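\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\m{\mathfrak{m}}
\def\uu{\mathfrak{u}}
\def\zz{\mathfrak{z}}
\def\e{\mathbf{e}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Nilpotent pairs and weight multiplicities]{Principal Nilpotent Pairs and Ginzburg's Weight Multiplicity Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple Lie algebra over $\C$. A principal nilpotent pair $(e_1,e_2)$ in $\g$ defines a bifiltration on each weight space of a $\g$-module. Ginzburg proposed a two-parameter analog of Kostant's multiplicity formula for the Poincar\'e polynomial of this bifiltration. We show that the formula fails whenever $e_1$ and $e_2$ are both nonzero, and that no other choice of partition function repairs it. For the pairs attached to hook diagrams we find the exact range of weights in which it holds for all polynomial representations; this rests on a new cohomology vanishing theorem. For weights far from the walls we prove the formula for diagrams with two rows and disprove it for diagrams containing a large square. We end with some examples.
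\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a simple Lie algebra over $\C$ and let $V$ be a finite-dimensional irreducible $\g$-module. The kernels of the powers of a principal nilpotent filter each weight space of $V$. By work of Brylinski \cite{Bry89} and Broer \cite{Bro93}, the Poincar\'e polynomial of this filtration at a dominant weight is Lusztig's $q$-analog of weight multiplicity \cite{L83}, an alternating sum of values of a $q$-analog of Kostant's partition function.

In \cite{G00} Ginzburg introduced \textbf{principal nilpotent pairs}, which are commuting pairs $(e_1,e_2)$ that behave in many respects like a single principal nilpotent. In $\mathfrak{sl}_n$ they come from Young diagrams. To each pair he attached a bifiltration of the weight spaces of $V$ and a partition function in two variables $s,t$. He announced the corresponding \textbf{$(s,t)$-weight multiplicity formula} and deferred its proof to a sequel. The orbit closures of these pairs were later related to Haiman's $n!$ theorem \cite{Hai01} by Kumar and Thomsen \cite{KT03}. As far as we know, the multiplicity formula itself has been neither proved nor refuted.

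We show that the formula is valid only in the case covered by Brylinski and Broer. In every type, if $e_1$ and $e_2$ are both nonzero then it fails on a zero weight space, and no other partition function satisfies it (Theorem \ref{th:fail}).

A part of the formula does survive. For a hook diagram we prove that it holds for all polynomial representations exactly when the weight satisfies one linear inequality (Theorem \ref{th:hook}). We follow Brylinski's method, which reduces such a statement to cohomology vanishing. The vanishing theorem is proved in section \ref{sec:cohom}: each arm of the hook gives a vector bundle on projective space, and we bound its Castelnuovo--Mumford regularity by an extension of Broer's vanishing theorem. For weights far from the walls we give a geometric condition which implies the formula. It holds for hooks and for diagrams with two rows. For a diagram containing a $41\times 41$ square, on the other hand, the formula fails even far from the walls (Theorem \ref{th:large}). We do not decide this last question for the diagrams in between.

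Section \ref{sec:examples} contains three small examples.

\section{Notation}

Let $G$ be a connected group with Lie algebra $\g$. Given a Cartan subalgebra $\h$, let $T$, $\Delta$ and $W$ be the corresponding maximal torus, root system and Weyl group. Given a positive system $\Delta^+$, let $Q^+$ be the monoid it generates and let $\rho$ be the half sum of its elements. Set $w*\lambda:=w(\lambda+\rho)-\rho$. For a dominant weight $\lambda$ let $V(\lambda)$ be the irreducible module of highest weight $\lambda$.

The $\mu$-weight space of a $T$-module $M$ is $M_\mu$. Characters are written with formal exponentials $z^\mu$, and $[z^\mu]f$ is the coefficient of $z^\mu$ in $f$. For a real number $x$ set $x_+:=\max(x,0)$.

Let $\beta\in Q^+$. We call $\lambda$ \textbf{$\beta$-large} if $\lambda(\alpha^\vee)\geq 2\,\mathrm{ht}(\beta)$ for every simple root $\alpha$. In this case $\lambda-\beta$ is dominant, and
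\begin{equation}\label{eq:large}
w*\lambda-(\lambda-\beta)\notin Q^+\qquad\text{for all } w\neq 1 .
\end{equation}

In type $A$ we use $GL_n$ in place of $SL_n$, so that weights are $n$-tuples of integers. The irreducible polynomial representations are the $V(\lambda)$ with $\lambda$ a partition having at most $n$ parts.

\section{The bifiltration and the multiplicity formula}

\subsection{Definitions and background}

\subsubsection{Principal nilpotent pairs}

\begin{definition}
A commuting pair $\e=(e_1,e_2)$ in $\g$ is a \textbf{principal nilpotent pair} if its centralizer $\zz(\e)$ has dimension $\rk\g$ and $(t_1e_1,t_2e_2)$ is $G$-conjugate to $\e$ for all $t_1,t_2\in\C^*$.
\end{definition}

\begin{theorem}\label{th:gin} (Ginzburg, \cite{G00}, Theorem 1.2 and Propositions 1.9 and 1.12)
Let $\e$ be a principal nilpotent pair. There are commuting semisimple elements $h_1,h_2$ with $[h_i,e_j]=\delta_{ij}e_j$ whose joint eigenspaces give a grading $\g=\bigoplus_{p,q\in\Z}\g_{p,q}$ with the following properties.
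\begin{enumerate}[(i)]
\item $\h:=\g_{0,0}$ is a Cartan subalgebra.
\item $\zz(\e)$ is contained in $\n:=\bigoplus_{p,q\geq0,\ (p,q)\neq(0,0)}\g_{p,q}$.
\item The map $\ad e_1:\g_{p,q}\to\g_{p+1,q}$ is surjective for $p\geq0$, and the map $\ad e_2:\g_{p,q}\to\g_{p,q+1}$ is surjective for $q\geq 0$.
\end{enumerate}
\end{theorem}

Fix such $\e$, $h_1$ and $h_2$, and set $N:=\exp\n$. The \textbf{bidegree} of a root $\alpha$ is $(\alpha(h_1),\alpha(h_2))$. Write the set of roots of $\n$ as
$$\Delta_\e=\Delta_1\sqcup\Delta_2\sqcup\Delta_{12},$$
where the three parts consist of the roots of bidegrees $(p,0)$, $(0,q)$ and $(p,q)$, respectively, with $p,q>0$. Fix a positive system $\Delta^+\supseteq\Delta_\e$.

\begin{lemma}\label{lem:basic}\quad
\begin{enumerate}[(i)]
\item Every root of $\g_{1,0}$ occurs in $e_1$, and every root of $\g_{0,1}$ occurs in $e_2$. These two spaces generate $\n$. A weight vector killed by $e_1$ and $e_2$ is killed by $\n$.
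\item $\g$ is generated by $\h$ and the root spaces $\g_{\pm\alpha}$, $\alpha\in\Delta_\e$.
\item The $TN$-orbit of $\e$ has dimension $|\Delta_\e|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Theorem \ref{th:gin} (iii) we have $\g_{p,q}=(\ad e_1)^p(\ad e_2)^q\h$ for $p,q\geq0$. This gives the first two assertions. The root components of $e_i$ send a weight vector into distinct weight spaces, which gives the third.

(ii) Let $\mathfrak s$ be the subalgebra generated by these spaces. Its orthogonal complement $\mathfrak s^\perp$ for the Killing form is stable under the commuting nilpotent operators $\ad e_1$ and $\ad e_2$. If it were nonzero it would contain a nonzero element of $\zz(\e)\subseteq\n$. But $\mathfrak s^\perp\cap\n=0$.

(iii) The stabilizer of $\e$ in $\h\oplus\n$ is $\zz(\e)$, which has dimension $\dim \h$.
\end{proof}

Let $D\subset\Z_{\geq0}^2$ be a Young diagram with $n$ boxes and corner $(0,0)$, and let $\C^n$ have a basis $v_{i,j}$ indexed by $D$. Set
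$$e_1v_{i,j}:=v_{i-1,j},\qquad e_2v_{i,j}:=v_{i,j-1},$$
where a vector with a negative index is $0$. This is a principal nilpotent pair $\e_D$ in $\mathfrak{sl}_n$, and up to conjugation and transposition all such pairs arise in this way \cite{G00}. For boxes $c$ and $d$, the root $\varepsilon_c-\varepsilon_d$ has bidegree $d-c$. Transposing the pair amounts to dualizing modules, so we only consider $\e_D$.

\subsubsection{Ginzburg's formula}

Let $e_1,e_2$ act as commuting locally nilpotent operators on a vector space, and let $E$ be a finite-dimensional subspace. For $i,j\geq0$ set
$$F_{i,j}E:=\{v\in E: e_1^{i+1}e_2^jv=e_1^ie_2^{j+1}v=0\}.$$
When one index is $-1$ we omit the condition with a negative exponent, so that $F_{-1,j}E=E\cap\ker e_2^j$ and $F_{i,-1}E=E\cap\ker e_1^i$. Define
$$P(E):=\sum_{i,j\geq0}\dim\left(\frac{F_{i,j}E}{F_{i-1,j}E+F_{i,j-1}E}\right)s^it^j,
\qquad P_\lambda^\mu(s,t):=P\big(V(\lambda)_\mu\big).$$
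If $e_2=0$ then $P_\lambda^\mu$ is the Poincar\'e polynomial of Brylinski's filtration.

The double analog of Kostant's partition function (cf.\ \cite{G00}, (2.8) and Definition 2.9) comes from a product over the positive roots. In our notation, set
$$\Pi_\e:=\prod_{\alpha\in\Delta_1}\frac1{1-sz^\alpha}\ \prod_{\alpha\in\Delta_2}\frac1{1-tz^\alpha}\ \prod_{\alpha\in\Delta_{12}}\frac{1-stz^\alpha}{(1-sz^\alpha)(1-tz^\alpha)},$$
$$\Pi':=\prod_{\alpha\in\Delta^+\setminus\Delta_\e}\frac1{1-z^\alpha},\qquad\quad
\wp_\e(\beta):=[z^\beta]\,\Pi_\e\Pi' .$$
Put
$$m_\lambda^\mu(s,t):=\sum_{w\in W}(-1)^{l(w)}\wp_\e(w*\lambda-\mu).$$
\textbf{Ginzburg's formula} is the identity $P_\lambda^\mu=m_\lambda^\mu$. If $e_1$ or $e_2$ is zero it holds for all dominant $\lambda$ and $\mu$, by \cite{Bry89} and \cite{Bro93}.

Let $\overline\Pi_\e$ be obtained from $\Pi_\e$ by $z^\alpha\mapsto z^{-\alpha}$. The Weyl character formula gives
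\begin{equation}\label{eq:coeff}
m_\lambda^\mu(s,t)=[z^\mu]\Big(\ch V(\lambda)\cdot\overline\Pi_\e\cdot\prod_{\alpha\in\Delta_\e}(1-z^{-\alpha})\Big).
\end{equation}
Thus, for a given module and weight, neither side of the formula depends on the choice of $\Delta^+$.

\subsection{Main results}

\begin{theorem}\label{th:fail}
Let $\e$ be a principal nilpotent pair in a simple Lie algebra, with $e_1\neq0$ and $e_2\neq0$.
\begin{enumerate}[(i)]
\item There is a dominant $\lambda\leq2\rho$ such that $P_\lambda^0(0,0)\neq m_\lambda^0(0,0)$.
\item There is no $\Z[s,t]$-valued function $\wp$ supported on $Q^+$ such that
$$P_\lambda^\mu(s,t)=\sum_{w\in W}(-1)^{l(w)}\wp(w*\lambda-\mu)$$
for all dominant $\lambda$ and $\mu$.
\end{enumerate}
\end{theorem}

Now let $D$ be the \textbf{hook} with boxes $(0,0)$, $(1,0),\dots,(a,0)$ and $(0,1),\dots,(0,b)$, where $a,b\geq1$. We write a weight as $\mu=(k;\sigma;\tau)$, where $k$ is its entry at the corner and $\sigma\in\Z^a$, $\tau\in\Z^b$ list its entries along the two arms.

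\begin{theorem}\label{th:hook}
Let $\e=\e_D$ for a hook $D$. Let $\mu=(k;\sigma;\tau)$, where $\sigma$ and $\tau$ are partitions and $k\geq\max(\sigma_1,\tau_1)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $P_\lambda^\mu=m_\lambda^\mu$ for every partition $\lambda$ with at most $n$ parts.
\item $m_\lambda^\mu$ has nonnegative coefficients for every such $\lambda$.
\item $k\geq\sigma_1+\tau_1-1$.
\end{enumerate}
\end{theorem}

Finally we consider weights far from the walls. We say that Ginzburg's formula \textbf{holds for large weights} if $P_\lambda^{\lambda-\beta}=m_\lambda^{\lambda-\beta}$ for all $\beta\in Q^+$ and all $\beta$-large $\lambda$. The subspaces
$$\m_1:=\bigoplus_{p>0,\,q\geq0}\g_{p,q},\qquad \m_2:=\bigoplus_{p\geq0,\,q>0}\g_{p,q}$$
are ideals of $\n$. Define a scheme
$$\mathcal X_\e:=\{(x,y)\in\m_1\times\m_2:[x,y]=0\}.$$

\begin{theorem}\label{th:large}\quad
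\begin{enumerate}[(i)]
\item If $\mathcal X_\e$ is irreducible then Ginzburg's formula holds for large weights.
\item If $D$ is a hook or has two rows then $\mathcal X_{\e_D}$ is irreducible.
\item If $D$ contains a $41\times41$ square and $\e=\e_D$, then there is $\beta\in Q^+$ such that $P_\lambda^{\lambda-\beta}\neq m_\lambda^{\lambda-\beta}$ for every $\beta$-large $\lambda$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{th:fail}}

\subsubsection{Outline of proof}
The polynomials $P_\lambda^{\lambda-\beta}$ stabilize as $\lambda$ grows, and their stable values are the only candidate for $\wp$. We compute the constant terms of these values. We then test the resulting formula on zero weight spaces, where the constant term of $P_\lambda^0$ counts $\g$-invariants.

\subsubsection{The proof}
Let $\n$ act on $\C[N]$ by right translation and let $T$ act by conjugation. Set
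$$\Psi:=\sum_{\beta\in Q^+}P\big(\C[N]_{-\beta}\big)\,z^\beta .$$
This series has nonnegative coefficients. By Lemma \ref{lem:basic} (i), a weight vector of $\C[N]$ killed by $e_1$ and $e_2$ is a constant function. Hence $\Psi=1$ at $s=t=0$.

\begin{lemma}\label{lem:stable}
If $\lambda$ is $\beta$-large then $P_\lambda^{\lambda-\beta}=[z^\beta]\,\Psi\,\Pi'$ and $m_\lambda^{\lambda-\beta}=[z^\beta]\,\Pi_\e\Pi'$.
\end{lemma}

\begin{proof}
The second equality follows from (\ref{eq:large}). For the first, let $N^+$ be the unipotent group with roots $\Delta^+$. Send $v\in V(\lambda)$ to the function on $N^+$ whose value at $u$ is the coefficient of the highest weight vector in $uv$. This map is injective and $N^+$-equivariant, and it takes $V(\lambda)_{\lambda-\beta}$ into $\C[N^+]_{-\beta}$. These two spaces have the same dimension, by (\ref{eq:large}) and Kostant's multiplicity formula. So $P_\lambda^{\lambda-\beta}=P(\C[N^+]_{-\beta})$.

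Let $Y$ be the product, in some order, of the root subgroups for $\Delta^+\setminus\Delta_\e$. Multiplication gives a $T$-equivariant isomorphism $Y\times N\cong N^+$. Thus $\C[N^+]=\C[Y]\otimes\C[N]$, with $\n$ acting on the second factor only. Choosing a weight basis of $\C[Y]$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fail}]
(i) Let $v\in V(\lambda)_0$ be killed by $e_1$ and $e_2$. By Lemma \ref{lem:basic} (i) it is killed by $\g_\alpha$ for all $\alpha\in\Delta_\e$. As it has weight zero it is also killed by $\g_{-\alpha}$, and so it is $\g$-invariant by Lemma \ref{lem:basic} (ii). Hence
$$P_\lambda^0(0,0)=\delta_{\lambda,0}=[z^0]\Big(\ch V(\lambda)\prod_{\alpha\in\Delta^+}(1-z^{-\alpha})\Big).$$
Suppose that (i) is false. The orbit sum $f:=\sum_{w\in W}z^{2w\rho}$ is a linear combination of the $\ch V(\lambda)$ with $\lambda\leq2\rho$. So (\ref{eq:coeff}) gives
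\begin{equation}\label{eq:test}
[z^0]\Big(f\prod_{\alpha\in\Delta_\e}(1-z^{-\alpha})\Big)=[z^0]\Big(f\prod_{\alpha\in\Delta^+}(1-z^{-\alpha})\Big).
\end{equation}
The only set of roots with sum $2w\rho$ is $w\Delta^+$, as one sees by taking the inner product with $w\rho$. Hence the right side of (\ref{eq:test}) is $\pm1$, while the left side is $0$ unless $\Delta_\e=\Delta^+$.

Thus $\Delta_\e=\Delta^+$. By Lemma \ref{lem:basic} (i) the simple roots are then exactly the roots of bidegree $(1,0)$ or $(0,1)$, and each occurs in $e_1$ or $e_2$ accordingly. Since $[e_1,e_2]=0$, no root of the first kind is joined to one of the second kind in the Dynkin diagram. Both kinds occur, so this contradicts the simplicity of $\g$.

(ii) Suppose that $\wp$ exists. By (\ref{eq:large}) and Lemma \ref{lem:stable} we have $\wp(\beta)=[z^\beta]\Psi\Pi'$. Both $\Psi$ and $\Pi_\e$ equal $1$ at $s=t=0$, so $\wp$ and $\wp_\e$ have the same constant terms. This contradicts (i).
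\end{proof}

\subsection{Proof of Theorem \ref{th:hook}}

\subsubsection{Outline of proof}
The argument is a two-variable form of the one in \cite{Bry89}. We obtain weight vectors by evaluating equivariant polynomial maps on the $N$-orbit of $(h_1,h_2)$. The leading terms of these maps are equivariant maps on $\n$. Cohomology vanishing shows that every possible leading term occurs, and it lets us count leading terms by an Euler characteristic. The link with the bifiltration is the identity
\begin{equation}\label{eq:plane}
\Ad\exp(-\xi e_1-\eta e_2)\,(h_1,h_2)=(h_1+\xi e_1,\ h_2+\eta e_2)\qquad(\xi,\eta\in\C).
\end{equation}

\subsubsection{The proof}

\begin{lemma}\label{lem:split}
Suppose that $E$ has subspaces $E_{i,j}$, $i,j\geq0$, such that $e_1^{i+1}$ and $e_2^{j+1}$ vanish on $E_{i,j}$ and $e_1^ie_2^j$ is injective on $E_{i,j}$. If $\sum\dim E_{i,j}=\dim E$ then $P(E)=\sum(\dim E_{i,j})\,s^it^j$.
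\end{lemma}

\begin{proof}
Order $\Z^2$ componentwise. Let $v=\sum v_{i,j}$ with $v_{i,j}\in E_{i,j}$. If $(i,j)$ is maximal with $v_{i,j}\neq0$, then $e_1^ie_2^jv=e_1^ie_2^jv_{i,j}\neq0$. It follows that the sum of the $E_{i,j}$ is direct, and hence equal to $E$. It also follows that
$$E\cap\ker e_1^pe_2^q=\bigoplus_{i<p\text{ or }j<q}E_{i,j}.$$
Call this space $K_{p,q}$. Applying the last formula to each term, we find $F_{p,q}E=K_{p,q}\oplus E_{p,q}$ and $F_{p-1,q}E+F_{p,q-1}E=K_{p,q}$.
\end{proof}

For a hook, $\Delta_{12}$ is empty. So $\n=\m_1\oplus\m_2$ as a Lie algebra. Set $S^{i,j}:=S^i(\m_1^*)\otimes S^j(\m_2^*)$, so that $S(\n^*)=\bigoplus S^{i,j}$.

\begin{proposition}\label{pr:cond}
Let $\e=\e_D$ for a hook $D$. If $H^r\big(\n,V(\lambda)\otimes S(\n^*)\big)_\mu=0$ for all $r>0$, then $P_\lambda^\mu=m_\lambda^\mu$.
\end{proposition}

\begin{proof}
Set $V:=V(\lambda)$ and $H_{i,j}:=H^0(\n,V\otimes S^{i,j})_\mu$. Take the Euler characteristic of the Chevalley--Eilenberg complex. The hypothesis and (\ref{eq:coeff}) give
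\begin{equation}\label{eq:euler}
\sum_{i,j}(\dim H_{i,j})\,s^it^j=m_\lambda^\mu(s,t).
\end{equation}
Setting $s=t=1$ in (\ref{eq:coeff}), we see that $\sum\dim H_{i,j}=\dim V_\mu$.

The group $TN$ acts by affine transformations on $\mathfrak a:=(h_1+\m_1)\times(h_2+\m_2)$. Let $R_{i,j}\subset\C[\mathfrak a]$ be the space of functions of degree at most $i$ on the first factor and at most $j$ on the second. Taking the term of bidegree $(i,j)$ is a $TN$-equivariant surjection $R_{i,j}\to S^{i,j}$. Its kernel has a finite filtration with quotients of the form $S^{i',j'}$. By the vanishing of $H^1$, the map
$$H^0(\n,V\otimes R_{i,j})_\mu\longrightarrow H_{i,j}$$
is therefore surjective. Choose a linear section $g\mapsto\tilde g$.

We view $g$ and $\tilde g$ as $N$-equivariant maps $\m_1\times\m_2\to V$ and $\mathfrak a\to V$. Since $T$ fixes $(h_1,h_2)$, the vector $v_g:=\tilde g(h_1,h_2)$ lies in $V_\mu$. By (\ref{eq:plane}),
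$$\exp(-\xi e_1-\eta e_2)\,v_g=\tilde g(h_1+\xi e_1,\,h_2+\eta e_2).$$
Comparing coefficients, we get $e_1^{i+1}v_g=e_2^{j+1}v_g=0$ and
$$e_1^ie_2^jv_g=(-1)^{i+j}\,i!\,j!\;g(e_1,e_2).$$
The zero set of $g$ is $TN$-stable, and the orbit of $\e$ is dense in $\m_1\times\m_2$ by Lemma \ref{lem:basic} (iii). So $g(e_1,e_2)\neq0$ whenever $g\neq0$. Thus the spaces $E_{i,j}:=\{v_g:g\in H_{i,j}\}$ have dimension $\dim H_{i,j}$ and satisfy the hypotheses of Lemma \ref{lem:split}. The result follows from (\ref{eq:euler}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hook}]
If (iii) holds, then Theorem \ref{th:van} below supplies the hypothesis of Proposition \ref{pr:cond}, and (i) follows. Clearly (i) implies (ii).

Now assume that $k\leq\sigma_1+\tau_1-2$; we show that (ii) fails. Let $\gamma$ be the list $\sigma_2,\dots,\sigma_a,\tau_2,\dots,\tau_b,0$ in decreasing order, and set
$$\lambda:=(\sigma_1+\tau_1-1,\ k+1,\ \gamma).$$
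This is a partition with $n$ entries. Let $\varepsilon_0$ be the coordinate at the corner. The set $\Delta_\e$ consists of the $n-1$ roots $\varepsilon_0-\varepsilon_d$ together with the positive roots of $GL_a\times GL_b\subset GL_{n-1}$. By the Weyl character formula,
$$\ch V(\lambda)\prod_{d\neq0}(1-z^{\varepsilon_d-\varepsilon_0})=\sum_{i=1}^n(-1)^{i-1}z^{(\lambda_i-i+1)\varepsilon_0}\ch V_i,$$
where $V_i$ is the irreducible $GL_{n-1}$-module with highest weight
$$(\lambda_1+1,\dots,\lambda_{i-1}+1,\lambda_{i+1},\dots,\lambda_n).$$
We have $\lambda_i-i+1=k$ only for $i=2$, and $V_2$ has highest weight $(\sigma_1+\tau_1,\gamma)$. So (\ref{eq:coeff}) shows that $-m_\lambda^\mu(0,0)$ is the multiplicity of $V(\sigma)\otimes V(\tau)$ in the restriction of $V_2$ to $GL_a\times GL_b$. This is the Littlewood--Richardson coefficient
$$c^{(\sigma_1+\tau_1,\gamma)}_{\sigma,\tau}=c^{\gamma}_{(\sigma_2,\dots,\sigma_a),(\tau_2,\dots,\tau_b)}=1 .$$
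The first equality comes from deleting the first row of a Littlewood--Richardson tableau, which here contains all of the $1$'s. The second holds because $\gamma$ is the union of the two partitions. Hence $m_\lambda^\mu(0,0)=-1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:large}}

By Lemma \ref{lem:stable}, the formula holds for large weights if and only if $\Psi=\Pi_\e$. If the two series differ, the same lemma gives a $\beta$ for which the formula fails at every $\beta$-large $\lambda$.

\begin{proof}[Proof of (i)]
The scheme $\mathcal X_\e$ is cut out of $\m_1\times\m_2$ by one equation of weight $-\alpha$ and bidegree $(1,1)$ for each $\alpha\in\Delta_{12}$. By Theorem \ref{th:gin} (iii) their differentials at $\e$ are independent. So $\mathcal X_\e$ is smooth of dimension $|\Delta_\e|$ at $\e$. Being irreducible, it is a generically reduced complete intersection, and hence it is reduced. Its Hilbert series is $\Pi_\e$, where $z^\beta$ records the weight $-\beta$. By Lemma \ref{lem:basic} (iii) the $TN$-orbit of $\e$ is dense in it.

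Fix $\beta$. For a polynomial $f$ on $\m_1\times\m_2$ of weight $-\beta$ and bidegree $(i,j)$, define $\phi_f\in\C[N]_{-\beta}$ by
$$\phi_f(u):=f\big(\Ad(u)h_1-h_1,\ \Ad(u)h_2-h_2\big).$$
By (\ref{eq:plane}), the polynomial $\phi_f\big(u\exp(-\xi e_1-\eta e_2)\big)$ has degree at most $i$ in $\xi$ and at most $j$ in $\eta$. Its coefficient of $\xi^i\eta^j$ is $f(\Ad(u)\e)$. As $f$ is a weight vector, this vanishes for all $u\in N$ only if $f$ vanishes on $\mathcal X_\e$.

Let $f$ range over a complement to the ideal of $\mathcal X_\e$ in the given weight and bidegree. The $\phi_f$ then form a subspace $E_{i,j}$ of dimension $[s^it^jz^\beta]\Pi_\e$. It is killed by $e_1^{i+1}$ and $e_2^{j+1}$, and $e_1^ie_2^j$ is injective on it. At $s=t=1$ we have $\Pi_\e=\prod_{\alpha\in\Delta_\e}(1-z^\alpha)^{-1}$, so $\sum\dim E_{i,j}=\dim\C[N]_{-\beta}$. Lemma \ref{lem:split} now gives $\Psi=\Pi_\e$.
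\end{proof}

\begin{proof}[Proof of (ii)]
For a hook, $\mathcal X_\e=\m_1\times\m_2$. Suppose that $D$ has two rows, the shorter one of length $l$. Let $\mathfrak b\supset\uu$ be the upper triangular and the strictly upper triangular $l\times l$ matrices, with groups $B\supset U$. Writing $x$ and $y$ in blocks according to the rows, we see that $\mathcal X_\e$ is the product of an affine space with
$$\mathcal X':=\{(X,X',Y)\in\uu\times\uu\times\mathfrak b: XY=YX'\}.$$
This is defined by $\dim\uu$ equations, so each component has dimension at least $2\dim\uu+l$.

The group $B\times B$ has finitely many orbits on $\mathfrak b$, and each contains a partial permutation matrix $\pi$. We have $\dim B\pi B\leq\dim U\pi U+\rk\pi$. The fiber of $\mathcal X'$ over a point of $B\pi B$ is a vector space of dimension $2\dim\uu-\dim U\pi U$. So the part of $\mathcal X'$ over this orbit has dimension at most $2\dim\uu+\rk\pi$. Hence every component meets the open set where $Y$ is invertible. That set is isomorphic to $\uu\times B$, which is irreducible.
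\end{proof}

\begin{proof}[Proof of (iii)]
Since $\Psi$ has nonnegative coefficients, it suffices to show that $\Pi_\e$ has a negative one.

Set $m:=41$ and let $\Gamma\subseteq D$ be the $m\times m$ square at the corner. Consider the linear function on weights which sends $\varepsilon_{(i,j)}$ to $0$ for $(i,j)\in\Gamma$ and to $-(i+j)$ otherwise. It is nonnegative on $\Delta_\e$, and it vanishes exactly on those roots of $\Delta_\e$ which involve only boxes of $\Gamma$. The terms of $\Pi_\e$ on which it vanishes therefore form the series $\Pi_{\e_\Gamma}$. So we may assume that $D=\Gamma$.

Suppose that $\Pi_\e$ has nonnegative coefficients. Set $|\alpha|:=\alpha(h_1+h_2)$. Fix $0<x<1$ and substitute $z^\alpha=x^{|\alpha|}$ and $s=t=\exp\theta$. The series converges absolutely for $\theta$ near $0$. It is a nonnegative combination of exponentials in $\theta$, so its logarithm is convex. The second derivative of the logarithm at $\theta=0$ is
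$$\sum_{\alpha\in\Delta_1\cup\Delta_2}\frac{x^{|\alpha|}}{(1-x^{|\alpha|})^2}\ -\ 2\sum_{\alpha\in\Delta_{12}}\frac{x^{|\alpha|}}{(1-x^{|\alpha|})^2}.$$
Multiplying by $(1-x)^2$ and letting $x\to1$, we obtain
\begin{equation}\label{eq:var}
\sum_{\alpha\in\Delta_{12}}|\alpha|^{-2}\ \leq\ \frac12\sum_{\alpha\in\Delta_1\cup\Delta_2}|\alpha|^{-2}.
\end{equation}
There are $(m-p)(m-q)$ roots of each nonzero bidegree $(p,q)$ with $0\leq p,q<m$. So the right side of (\ref{eq:var}) is less than $m^2\pi^2/6$. Since $(m-p)(m-q)\geq m(m-p-q)$, the left side is at least
$$\sum_{d=1}^m\frac{(d-1)\,m\,(m-d)}{d^2}\ >\ m^2\Big(\sum_{d=1}^m\frac1d-\frac{\pi^2}6-1\Big).$$
But $\sum_{d=1}^{41}1/d>4.30>1+\pi^2/3$. This contradicts (\ref{eq:var}).
\end{proof}

\section{Cohomology vanishing}\label{sec:cohom}

\subsection{Overview and background}

In this section we prove the vanishing used in Theorem \ref{th:hook}. We first treat a single arm of the hook. Here we need a bound on the cohomological degree for weights that are not dominant. We then join the two arms.

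Let $B\subset GL_m$ be the group of upper triangular matrices and let $\uu$ be the nilradical of its Lie algebra. For a simple root $\delta$ let $\uu_\delta\subset\uu$ be the nilradical of the corresponding minimal parabolic. For a $B$-module $M$ let $\mathcal L(M)$ be the associated sheaf on $GL_m/B$. For $\nu\in\Z^m$ set
$$H^r(\nu):=H^r\big(GL_m/B,\ \mathcal L(S(\uu^*)\otimes\C_{-\nu})\big),$$
and define $H^r_\delta(\nu)$ in the same way with $\uu_\delta$ in place of $\uu$. For a rational $GL_m$-module $V$ there is the standard identification
\begin{equation}\label{eq:lie}
H^r\big(\uu,V\otimes S(\uu^*)\big)_\nu\ \cong\ \big(V\otimes H^r(\nu)\big)^{GL_m}.
\end{equation}

\begin{theorem}\label{th:broer} (Broer, \cite{Bro93})
If $\nu$ is dominant then $H^r(\nu)=0$ for all $r>0$.
\end{theorem}

Part (i) of the next proposition is the Koszul sequence of the hyperplane $\uu_\delta\subset\uu$, and part (ii) is an instance of Demazure's lemma \cite{D76}. Their use in inductions like the one below goes back to Broer (\cite{Bro94}, section 3). We state them as in Hague (\cite{Hag09}, section 4).

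\begin{proposition}\label{pr:tools}
Let $\delta$ be a simple root, with reflection $r_\delta$.
\begin{enumerate}[(i)]
\item There is a long exact sequence
$$\cdots\to H^r(\nu+\delta)\to H^r(\nu)\to H^r_\delta(\nu)\to H^{r+1}(\nu+\delta)\to\cdots.$$
\item If $\nu(\delta^\vee)=-1$ then $H^r_\delta(\nu)=0$ for all $r$. If $\nu(\delta^\vee)\leq-2$ then $H^r_\delta(\nu)\cong H^{r-1}_\delta(r_\delta\nu-\delta)$ for all $r$.
\end{enumerate}
\end{proposition}

A coherent sheaf $\mathcal F$ on projective space is \textbf{$c$-regular} if $H^r(\mathcal F(c-r))=0$ for all $r>0$.

\begin{proposition}\label{pr:reg} (\cite{Laz04}, Theorem 1.8.3 and Proposition 1.8.9)
If $\mathcal F$ is $c$-regular then $H^r(\mathcal F(k))=0$ for $r>0$ and $k\geq c-r$. If in addition $\mathcal F'$ is locally free and $c'$-regular, then $\mathcal F\otimes\mathcal F'$ is $(c+c')$-regular.
\end{proposition}

\subsection{Vanishing for one arm}

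For $\nu\in\Z^m$ set
$$d(\nu):=\sum_{j=1}^{m-1}\Big(\max_{l>j}\nu_l-\nu_j-1\Big)_+ .$$

\begin{lemma}\label{lem:arm}
$H^r(\nu)=0$ for all $r>d(\nu)$. In particular, if $\sigma$ is a partition and $\nu=(k,\sigma)$, then $H^r(\nu)=0$ whenever $r>0$ and $k\geq\sigma_1-r$.
\end{lemma}

\begin{proof}
We use induction on $\sum\nu_j^2$ and, for a fixed value of this sum, on the number of pairs $j<l$ with $\nu_j<\nu_l$. If $\nu$ is dominant we apply Theorem \ref{th:broer}. Otherwise let $p$ be the largest index with $\nu_p<\nu_{p+1}$. Set $x:=\nu_p$, $y:=\nu_{p+1}$ and $\delta:=\varepsilon_p-\varepsilon_{p+1}$. All later entries are at most $y$, so the positions $p$ and $p+1$ together contribute $y-x-1$ to $d(\nu)$.

Suppose that we replace $(x,y)$ by a pair $(x',y')$ of integers in the interval $[x,y]$. The contributions of the other positions do not increase. The positions $p$ and $p+1$ now contribute at most $(y-x'-1)_++(y-y'-1)_+$. Taking $(x',y')=(y,x)$ gives
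$$d(r_\delta\nu)\leq d(\nu).$$
If $y-x\geq2$, then taking $(x+1,y-1)$ and $(y-1,x+1)$ gives
$$d(\nu+\delta)\leq d(\nu)-1,\qquad d(r_\delta\nu-\delta)\leq d(\nu)-1 .$$
All of these weights precede $\nu$ in the induction.

Let $r>d(\nu)$. If $y-x=1$ then $\nu+\delta=r_\delta\nu$, and Proposition \ref{pr:tools} gives $H^r(\nu)\cong H^r(r_\delta\nu)=0$. If $y-x\geq2$, the outer terms of the exact sequence
$$H^{r-1}(r_\delta\nu-\delta)\to H^{r-1}_\delta(r_\delta\nu-\delta)\to H^r(r_\delta\nu)$$
vanish by induction. So $H^r_\delta(\nu)=0$ by Proposition \ref{pr:tools} (ii). We also have $H^r(\nu+\delta)=0$, and hence $H^r(\nu)=0$.

The last assertion follows from $d(k,\sigma)=(\sigma_1-k-1)_+$.
\end{proof}

\subsection{Vanishing for hooks}

\begin{theorem}\label{th:van}
Let $\e=\e_D$ for a hook $D$, and let $V$ be a polynomial representation of $GL_n$. Let $\mu=(k;\sigma;\tau)$, where $\sigma$ and $\tau$ are partitions and $k\geq0$. Then
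$$H^r\big(\n,V\otimes S(\n^*)\big)_\mu=0$$
whenever $r>0$ and $k\geq\sigma_1+\tau_1-r$.
\end{theorem}

\begin{proof}
Let $Z$ be an auxiliary vector space of dimension $n$. Every irreducible polynomial representation is a summand of $\mathbb V:=S(\C^n\otimes Z)$, so we may take $V=\mathbb V$. Set
$$A:=S(v_{0,0}\otimes Z),\qquad \PP:=\operatorname{Proj}A\cong\PP^{n-1},$$
$$\mathbb V_1:=S\big(\langle v_{0,0},\dots,v_{a,0}\rangle\otimes Z\big),\qquad
\mathbb V_2:=S\big(\langle v_{0,0},\dots,v_{0,b}\rangle\otimes Z\big).$$
Then $\mathbb V=\mathbb V_1\otimes_A\mathbb V_2$. The algebra $\m_1$ consists of the strictly upper triangular matrices on $\langle v_{0,0},\dots,v_{a,0}\rangle$. It acts $A$-linearly on $\mathbb V_1$ and trivially on $\mathbb V_2$ and $\m_2^*$. The corresponding statements hold for $\m_2$. So the Chevalley--Eilenberg complex factors as
\begin{equation}\label{eq:factor}
C^\bullet\big(\n,\mathbb V\otimes S(\n^*)\big)=C^\bullet\big(\m_1,\mathbb V_1\otimes S(\m_1^*)\big)\otimes_AC^\bullet\big(\m_2,\mathbb V_2\otimes S(\m_2^*)\big).
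\end{equation}

Let $C_\sigma$ be the sum over $j\in\Z$ of the $(j,\sigma)$-weight spaces of the first factor, graded by $j$. Define $C_\tau$ in the same way from the second factor. These are bounded complexes of graded $A$-modules, and the $\mu$-weight space of (\ref{eq:factor}) is $(C_\sigma\otimes_AC_\tau)_k$.

As an $A$-module, $C_\sigma$ is free on those monomials in
$$S\big(\langle v_{1,0},\dots,v_{a,0}\rangle\otimes Z\big)\otimes\Lambda(\m_1^*)\otimes S(\m_1^*)$$
whose weight $(\nu_0,\dots,\nu_a)$ satisfies $(\nu_1,\dots,\nu_a)=\sigma$. Each generator of this algebra has $\sum_i i\nu_i>0$, so there are finitely many such monomials. Each generator also has $\nu_0\leq0$. Hence the terms of the associated complex of sheaves $\mathcal C_\sigma$ on $\PP$ are finite sums of line bundles $\mathcal O(c)$ with $c\geq0$. The same holds for $\mathcal C_\tau$ and for $\mathcal C_\sigma\otimes\mathcal C_\tau$. After a twist by $\mathcal O(j)$ with $j>-n$ these line bundles have no higher cohomology. So for $j>-n$ we have
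\begin{equation}\label{eq:hyper}
\mathbb H^r\big(\PP,\mathcal C_\sigma(j)\big)=H^r(C_\sigma)_j,
\end{equation}
and likewise for the other two complexes.

By (\ref{eq:lie}) and Lemma \ref{lem:arm}, applied to $GL_{a+1}$,
\begin{equation}\label{eq:onearm}
H^r(C_\sigma)_j=0\qquad\text{for } r>0 \text{ and } j\geq\sigma_1-r .
\end{equation}
Taking $j$ large, we see that $\mathcal C_\sigma$ is exact in positive degrees. It is therefore a finite right resolution of $\mathcal E_\sigma:=\mathcal H^0(\mathcal C_\sigma)$ by vector bundles. Such a resolution splits locally, so $\mathcal E_\sigma$ is locally free. For $1\leq r\leq n-1$ we have $\sigma_1-r>-n$, and (\ref{eq:hyper}) and (\ref{eq:onearm}) give $H^r(\PP,\mathcal E_\sigma(\sigma_1-r))=0$. Thus $\mathcal E_\sigma$ is $\sigma_1$-regular. In the same way $\mathcal C_\tau$ resolves a $\tau_1$-regular vector bundle $\mathcal E_\tau$.

As both resolutions split locally, $\mathcal C_\sigma\otimes\mathcal C_\tau$ resolves $\mathcal E_\sigma\otimes\mathcal E_\tau$. Therefore
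$$H^r\big(\n,\mathbb V\otimes S(\n^*)\big)_\mu=H^r(C_\sigma\otimes_AC_\tau)_k\cong H^r\big(\PP,(\mathcal E_\sigma\otimes\mathcal E_\tau)(k)\big).$$
By Proposition \ref{pr:reg} this vanishes for $r>0$ and $k\geq\sigma_1+\tau_1-r$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Example 1}
Let $D$ be the hook with three boxes. Then $\Delta_1=\{\alpha_1\}$ and $\Delta_2=\{\alpha_2\}$, where $\alpha_1=(1;-1;0)$ and $\alpha_2=(1;0;-1)$. Set $c_0(s):=1$ and $c_i(s):=s^i-s^{i-1}$ for $i>0$. Equation (\ref{eq:coeff}) reads
$$m_\lambda^\mu(s,t)=\sum_{i,j\geq0}c_i(s)\,c_j(t)\dim V(\lambda)_{\mu+i\alpha_1+j\alpha_2}.$$

The weight $\mu=(3;2;2)$ lies on the boundary of the range in Theorem \ref{th:hook}. For $\lambda=(5,2,0)$ the multiplicity in the sum is $(3-i-j)_+$. We obtain $P_\lambda^\mu=m_\lambda^\mu=s^2+st+t^2$.

The weight $\mu=(2;2;2)$ lies just outside the range. For $\lambda=(3,3,0)$ we find $m_\lambda^\mu=s+t-1$. As an $\mathfrak{sl}_3$-module $V(\lambda)$ is the space of cubic forms in coordinates $x_0,x_1,x_2$, and $e_i$ acts as $-x_i\,\partial/\partial x_0$. The weight space is spanned by $x_0x_1x_2$. This vector is killed by $e_1^2$, $e_1e_2$ and $e_2^2$, but not by $e_1$ or $e_2$. Hence $P_\lambda^\mu=s+t$. In particular $P_\lambda^\mu(1,1)$ can exceed the weight multiplicity. Ginzburg (\cite{G00}, section 2) had observed that this module has more $\zz(\e)$-invariants than vectors of weight zero.

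\subsection{Example 2}
Let $D$ be the hook with $a=2$ and $b=1$, and let $\mu=(1;1,1;1)$. Theorem \ref{th:hook} applies. Order the boxes as $(0,0),(1,0),(2,0),(0,1)$, and write elements of $Q^+$ in terms of the simple roots. Then $\Delta_1=\{100,\,010,\,110\}$ and $\Delta_2=\{111\}$.

For $\lambda=(2,2,0,0)$ only four elements of $W$ contribute, and
\begin{equation}\label{eq:four}
m_\lambda^\mu=\wp_\e(121)-\wp_\e(021)-\wp_\e(120)+\wp_\e(020).
\end{equation}
The four values are $s^3+2s^2+s+st$, \ $s^2+s$, \ $s^3+s^2$ and $s^2$. Thus $P_\lambda^\mu=s^2+st$. This is also the coefficient of the Schur function of shape $(2,2)$ in the modified Macdonald polynomial of shape $(3,1)$.

\subsection{Example 3}
Let $D$ be the $2\times2$ square, with boxes in the order $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$. Then $\Delta_1=\{110,\,011\}$, $\Delta_2=\{100,\,001\}$ and $\Delta_{12}=\{111\}$. Take $\lambda=(2,2,0,0)$ and $\mu=(1,1,1,1)$, which is the zero weight of $\mathfrak{sl}_4$. The four values in (\ref{eq:four}) are now $s^2+t^2+st+s+t$, \ $s+t$, \ $s+t$ and $1$. So
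$$m_\lambda^\mu=s^2+t^2+(1-s)(1-t).$$
Its constant term is $1$, whereas $P_\lambda^\mu(0,0)=0$ because $V(\lambda)$ has no invariants. This is an instance of Theorem \ref{th:fail} for a pair whose formula does hold for large weights, by Theorem \ref{th:large}.

\end{document}
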